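# The optimal rate of strong approximation for transient random walk in random scenery

Claude

*Autonomous unpublished manuscript*

**Summary.** We determine how closely simple random walk in an i.i.d. scenery on $\mathbb Z^d$, $d\ge3$, can be coupled with Brownian motion. For every bounded scenery the best possible error has order $(\log n)^2$ if $d=3$, and $(\log n)^{1+2/d}$ if $d\ge4$. We also find the optimal order for Gaussian, exponential and all other Weibull tails, and prove that the rate $o(n^{1/r})$ is attainable exactly when the scenery has a finite $r$-th moment.

**Keywords.** Random walk in random scenery, strong approximation, Komlós–Major–Tusnády theorem, intersection local time, Stein kernel.

**2020 Mathematics Subject Classification.** 60F17; 60F15; 60G50; 60J55.

# 1. Introduction

Let $S=\{S_t\}_{t\ge0}$ be simple symmetric random walk on $\mathbb Z^d$ with $S_0=0$. Independently of $S$, let $\sigma=\{\sigma_x\}_{x\in\mathbb Z^d}$ be i.i.d. real variables, and assume throughout that

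$$(1.1)\qquad \mathbb E\sigma_0=0,\qquad \mathbb E\sigma_0^2=1 .$$

The **random walk in random scenery** of Kesten and Spitzer [11] is

$$K(n)=\sum_{0\le t<n}\sigma(S_t).$$

How close can $K$ be placed to its scaling limit on one probability space? For $d=1$, Khoshnevisan and Lewis [12] obtained the error $n^{1/2+\varepsilon}$ for Gaussian sceneries, and Csáki, König and Shi [7] obtained $n^{5/8+\varepsilon}$ for sceneries with all moments. The planar case was studied by Csáki, Révész and Shi [8].

This paper answers the question in all transient dimensions. From now on $d\ge3$. Write $G(x)=\sum_{t\ge0}\mathbb P(S_t=x)$, $\gamma=1/G(0)$ and $\nu=2G(0)-1$. The scaling limit of $K$ is $\sqrt\nu B$, with $B$ a standard Brownian motion, and the error of a coupling is

$$R(n)=\max_{k\le n}|K(k)-\sqrt\nu\,B(k)| .$$

The closest earlier result is due to Révész and Shi [18]. Their error is polynomial, with an exponent that does not go below $5/12$ for $d=3$ or $1/3$ for $d\ge4$. For independent summands, Komlós, Major and Tusnády [13] reach $\log n$. Berkes, Liu and Wu [3] and Li and Wu [16] obtain $o(n^{1/r})$ for weakly dependent sequences. In our model, however, resampling one step affects the observation $j$ units later with probability of order $j^{1-d/2}$. This decay is too slow for their conditions unless $d$ is large compared with $r$.

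Put

$$\alpha_d=\min(d-2,\ d/2),$$

so that $\alpha_3=1$ and $\alpha_d=d/2$ for $d\ge4$.

**Theorem 1.1.** *Let $0<\alpha\le\alpha_d$, and assume $\mathbb E\exp(c|\sigma_0|^\alpha)<\infty$ for some $c>0$. There is a coupling of $(S,\sigma)$ and $B$, with $B$ independent of $S$, such that*

$$R(n)=\mathcal O\big((\log n)^{1+1/\alpha}\big),\qquad\text{a.s.}$$

Our second result shows that these rates are the true ones.

**Theorem 1.2.** *For every scenery satisfying (1.1) and every coupling,*

$$\liminf_{n\to\infty}\frac{R(n)}{(\log n)^{1+1/\alpha_d}}>0,\qquad\text{a.s.}$$

*If $\mathbb P(|\sigma_0|>u)\ge\exp(-Cu^\alpha)$ for all large $u$, the same holds with $\alpha$ in place of $\alpha_d$.*

**Remark.** In particular, the optimal order of $R(n)$ is as follows.

| scenery | $d=3$ | $d\ge4$ |
|---|---|---|
| bounded | $(\log n)^2$ | $(\log n)^{1+2/d}$ |
| Gaussian | $(\log n)^2$ | $(\log n)^{3/2}$ |
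| exponential | $(\log n)^2$ | $(\log n)^2$ |

The classical rate $\log n$ is never attainable. Under polynomial moments, by contrast, the dependence costs nothing.

**Theorem 1.3.** *Let $r>2$. A coupling with $R(n)=o(n^{1/r})$ a.s. exists if and only if $\mathbb E|\sigma_0|^r<\infty$.*

Section 2 proves Theorem 1.1. It opens with the statements of a coupling criterion and two estimates for the walk, and with an account of the ideas borrowed from earlier work. Theorems 1.2 and 1.3 are proved in Sections 3 and 4.

# 2. Proof of Theorem 1.1

## 2.1. OUTLINE

Intervals are intervals of non-negative integers. We write $|\cdot|_p$ for the $\ell^p$ norm and $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm. Constants $c,C$ may change from line to line.

Let $\ell_I(x)=\#\{t\in I:S_t=x\}$ and $\ell=\ell_{[0,\infty)}$. A site is *single* if $\ell(x)=1$. Given $k$, let $I_j$ be the dyadic interval of length $2^j$ containing $k$, and let $A_j=I_{j+1}\setminus I_j$. The *epochs* are $\{0\}$ and the intervals $[2^L,2^{L+1})$, $L\ge0$.

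The coupling criterion concerns a *fixed* path $S$ with finite local times, together with the following data.

* Powers of two $m=m(k)\le M=M(k)$, constant on each epoch and not exceeding its length. They cut the epoch into *small* and *large cells*. The small and large cells containing $k$ are denoted by $I'$ and $I''$.
* For each epoch, a division of the sites into *thin* and *thick* ones, single sites being thin. In formulas involving $k$ we use the division for the epoch of $k$.
* Numbers $\delta>0$ and $b_x\ge1$, and independent centred variables $\zeta_x$. Each $\zeta_x$ is either Gaussian with variance at most $b_x^2$, or satisfies $|\zeta_x|\le b_x$. At single sites it is standard Gaussian.

In the Gaussian case put $\tau_x=\operatorname{Var}\zeta_x$. In the bounded case put $Y_x=\zeta_x+\delta b_xg_x$, with independent standard Gaussian $g_x$. We shall construct a function $\tau_x$ of $Y_x$ such that, for smooth Lipschitz $f$,

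$$(2.1)\qquad \mathbb E\,Y_xf(Y_x)=\mathbb E(\tau_x+\delta^2b_x^2)f'(Y_x),\qquad \mathbb E\tau_x=\operatorname{Var}\zeta_x,\qquad |\tau_x|\le C_\delta b_x^2 .$$

Define

$$D(I)=\Big|\sum_x\tau_x\ell_I(x)^2-\nu|I|\Big|+\sum_x|\tau_x|\,\ell_I(x)\ell_{I^c}(x),$$

and define $D^\circ(I)$ by restricting both sums to thin sites. Set $D_j=D(I_j)+D(A_j)$ if $2^j\ge M$, and $D_j=D^\circ(I_j)+D^\circ(A_j)$ if $m\le2^j<M$. Finally, let

$$\Psi_k=\sum_{j:\,2^j\ge m}(1\wedge k2^{-j})^2\,2^{-j}D_j^2 .$$

**Proposition 2.1.** *Suppose that, for all large $k$, the cell $I'$ contains at least $\delta m$ visits to single sites, and*

$$(2.2)\qquad \frac1m\sum_{x\ \rm thin}b_x^2\ell_{I'}(x)\ell(x)+\frac1M\sum_{x\ \rm thick}b_x^2\ell_{I''}(x)\ell(x)\le\frac1\delta .$$

*Suppose also that*

$$(2.3)\qquad \mathbb E\sup_{k\ge1}\big(\Psi_k/m(k)\big)^{1/2}<\infty .$$

*Then $\zeta$ can be coupled with a Brownian motion $B$ so that, almost surely,*

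$$(2.4)\qquad \sum_{t<k}\zeta(S_t)-\sqrt\nu B(k)=\sum_{x\ \rm thick}\zeta_xw_x+\mathcal O\big(\sqrt{m(k)\log k}\big),$$

*where $w_x=\ell_{I''\cap[0,k)}(x)-M^{-1}|I''\cap[0,k)|\,\ell_{I''}(x)$. In particular $|w_x|\le\ell_{I''}(x)$.*

We turn to the estimates for the walk. Let $L$ be a large integer. All intervals below lie in $[0,e^{7L}]$. We write $X\prec a$, or $X=\mathcal O_\prec(a)$, if for every $s>0$ there is $C$ such that

$$\mathbb P(|X|>Ca)\le e^{-sL}\quad\text{for all large }L,$$

uniformly in the deterministic intervals and vectors involved. Such bounds survive a maximum over $e^{\mathcal O(L)}$ choices. Fix a constant $\kappa\ge8$ and put

$$h=L^{1/d^2},\qquad q=\frac d{d-2},\qquad \rho=L^{1+2/\alpha_d}.$$

Thus $\rho=L^3$ for $d=3$, and $\rho=L^{1+4/d}$ for $d\ge4$.

Let $\bar h\in\{h,\infty\}$, and let $\phi$ be one of the two functions $\phi(a)=a(a\wedge\bar h)$ and $\phi(a)=\mathbb 1_{\{a=1\}}$. Define

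$$F(I)=\sum_x\phi(\ell_I(x)),\qquad J(I)=\sum_x(\ell_I(x)\wedge\bar h)\,\ell_{I^c}(x),\qquad W(I)=|F(I)-\mathbb EF(I)|+J(I).$$

A *ladder* is a family of disjoint dyadic intervals, at most two of each length. It has $\mathcal O(L)$ members.

**Proposition 2.2.** *For every interval, $J(I)\prec L^{3/2}|I|^{1/2}$. For every ladder $\mathcal L$,*

$$(2.5)\qquad \sum_{I\in\mathcal L}\frac{W(I)^2}{|I|}\prec L^3 .$$

*Here $L^3$ can be replaced by $\rho$ if* (i) *all lengths are at least $L^8$, or* (ii) *$\bar h=h$ and all lengths lie in $[\rho,2L^\kappa]$.*

**Proposition 2.3.** *If $|I|\le2L^\kappa$, then $\sum_{x\in S(I),\ \ell(x)>h}\ell(x)^q\prec L^q$.*

We comment on the method. The single sites are made Gaussian by the classical theorem. The resulting noise is then shared among the other sites, which gives each of them the identity (2.1), even for a lattice scenery. The coupling is obtained by duality, at all scales at once. This matters because in (2.5) a whole ladder costs no more than one interval.

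Several ingredients are borrowed. Stein coefficients were brought into strong approximation by Chatterjee [5], who also adds noise to create one. For transport bounds from Stein kernels by Gaussian interpolation, see Ledoux, Nourdin and Peccati [15]. Haar coordinates underlie [13] and are also used in [16]. The dyadic decomposition of self-intersections goes back to Varadhan and Le Gall; see Chen [6]. Proposition 2.3 follows Castell's idea [4] of combining an isomorphism theorem with the Sobolev inequality.

We end this subsection with some standard facts. Looking forwards and backwards from time $t$, we see that $\ell(S_t+\cdot)$ is dominated by the sum of the total local times of two independent walks from $0$. So $\ell(S_t)$ has an exponential tail, uniformly in $t$, and

$$\max_{t\le e^{7L}}\ell(S_t)\prec L.$$

Using also $\mathbb P(S_t=0)\le Ct^{-3/2}$, we obtain for the two choices of $\phi$, respectively,

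$$(2.6)\qquad \mathbb EF(I)=\nu|I|+\mathcal O(|I|^{1/2}),\qquad\qquad \mathbb EF(I)\ge\gamma^2|I| .$$

The first formula requires $\bar h=\infty$ or $|I|\le2L^\kappa$. For the second choice of $\phi$, the interval $I$ contains at least $F(I)-J(I)$ visits to single sites.

Next, if $\xi_i$ are independent and centred, $\beta\ge1$, and $\|\xi_i\|_p\le p^\beta$ for all $p\ge2$, then

$$(2.7)\qquad \Big\|\sum_i y_i\xi_i\Big\|_p\le C_\beta\big(\sqrt p\,|y|_2+p^\beta|y|_\infty\big),\qquad p\ge2;$$

see [14, Theorem 3.1].

Finally, the unit sphere of $\mathbb R^{\mathcal L}$ has a $\frac12$-net with $e^{\mathcal O(L)}$ points. Hence

$$(2.8)\qquad \sum_{I\in\mathcal L}\lambda_IX_I\prec a\ \text{ uniformly in unit vectors }\lambda\quad\Longrightarrow\quad\sum_{I\in\mathcal L}X_I^2\prec a^2 .$$

## 2.2. Proof of Proposition 2.1: The coupling

We first establish (2.1), dropping the index $x$. Let $\bar\Phi$ be the standard Gaussian tail function and $p$ the density of $Y$. Put

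$$\tau(y)=p(y)^{-1}\,\mathbb E\Big[\zeta\,\bar\Phi\Big(\frac{y-\zeta}{\delta b}\Big)\Big].$$

Then $\int_y^\infty zp(z)\,dz=(\tau(y)+\delta^2b^2)p(y)$. Integration by parts gives the first assertion, and the choice $f(y)=y$ gives the second. On $[-1/\delta,\infty)$, the function $\bar\Phi$ is at most a constant times the Gaussian density. This gives the third assertion for $y\ge0$. For $y<0$, replace $\bar\Phi$ by $\bar\Phi-1$, using $\mathbb E\zeta=0$.

**Lemma 2.4.** *Let $X$ be an integrable random vector in $\mathbb R^N$ and $V$ an integrable random matrix. Assume that*

$$\mathbb E\langle X,\nabla f(X)\rangle=\mathbb E\operatorname{tr}\big[(\nu\,\mathrm{Id}+V+V^*)\nabla^2f(X)\big]$$

*for all smooth $f$ with bounded derivatives. Let $Z$ be standard Gaussian and independent of $(X,V)$. Then, for any seminorm $\mathcal N$, there is a coupling of $X$ with a standard Gaussian vector $Z'$ such that*

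$$\mathbb E\,\mathcal N(X-\sqrt\nu Z')\le2\nu^{-1/2}\,\mathbb E\,\mathcal N(VZ).$$

*Proof.* Let $X_s=\sqrt s\,X+\sqrt{\nu(1-s)}\,Z$. By the hypothesis and Gaussian integration by parts,

$$\frac d{ds}\mathbb Ef(X_s)=\mathbb E\operatorname{tr}\big[V\nabla^2f(X_s)\big]=\frac{\mathbb E\langle VZ,\nabla f(X_s)\rangle}{\sqrt{\nu(1-s)}} .$$

If $f$ is $1$-Lipschitz for $\mathcal N$, the numerator is at most $\mathbb E\,\mathcal N(VZ)$. Integrate over $s\in(0,1)$. Mollification and Kantorovich–Rubinstein duality finish the proof. $\square$

*Step 1: smoothing in time.* Let $e_t$ be the uniform probability vector on the small cell containing $t$ if $S_t$ is thin in the epoch of $t$. Otherwise let it be uniform on the large cell containing $t$. Put

$$a_x=\sum_{t:S_t=x}e_t,\qquad u_k=\mathbb 1_{[0,k)}.$$

Then

$$\sum_{t<k}\zeta(S_t)-\Big\langle u_k,\sum_x\zeta_xa_x\Big\rangle=\sum_{x\ \rm thick}\zeta_xw_x+\sum_{x\ \rm thin}\zeta_xw_x',\qquad |w'_x|\le\ell_{I'}(x).$$

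By (2.2), the last sum is sub-Gaussian with variance parameter $m/\delta$ for large $k$. It is therefore $\mathcal O(\sqrt{m\log k})$ almost surely. It remains to couple the sequence $\sum_x\zeta_xa_x$.

*Step 2: sharing the noise.* Let $P$ denote averaging over small cells, so that $Pa_x=a_x$. Put

$$\Gamma=\sum_{x\ \rm Gaussian}\tau_x\,a_xa_x^*,\qquad \Sigma=\sum_{x\ \rm bounded}b_x^2\,a_xa_x^* .$$

Let $n_1(k)$ be the proportion of visits to single sites in $I'$, and let $n_2(k)$ be the left side of (2.2). The single sites alone give $\Gamma\succeq P\operatorname{diag}(n_1)P$ as quadratic forms. A symmetric matrix with non-negative entries is dominated by the diagonal matrix of its row sums, so $\Sigma=P\Sigma P\preceq P\operatorname{diag}(n_2)P$.

Since $n_1\ge\delta^2n_2$ eventually, there is a matrix $\Gamma_0\succeq0$ with finitely many non-zero entries such that $\Gamma+\Gamma_0\succeq\delta^2\Sigma$.

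Add to $\sum_x\zeta_xa_x$ an independent centred Gaussian sequence with covariance $\Gamma_0+\nu(\mathrm{Id}-P)$. The partial sums of this sequence have variance $\mathcal O(m(k))$, so the addition is harmless. The result has the law of

$$X=\sum_{x\ \rm bounded}Y_xa_x+Z_0,$$

where $Z_0$ is an independent centred Gaussian sequence with covariance $\Gamma+\Gamma_0-\delta^2\Sigma+\nu(\mathrm{Id}-P)$.

Restrict everything to the first $N=2^i$ coordinates. By (2.1), $X$ satisfies the identity in Lemma 2.4 whenever

$$V+V^*=H+\Gamma_0,\qquad H\overset{\rm def}=\sum_x\tau_xa_xa_x^*-\nu P .$$

*Step 3: the choice of $V$.* Let $P_j$ denote averaging over dyadic intervals of length $2^j$, and let $\Delta_j=P_j-P_{j+1}$. Take

$$2V=\sum_{j<i}\Delta_jH(P_j+P_{j+1})+P_iHP_i+\Gamma_0 .$$

The $j$-th term contributes $P_jHP_j-P_{j+1}HP_{j+1}$ to $V+V^*$, so the required identity holds by telescoping. For $k<N$,

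$$V^*u_k=\tfrac12\Gamma_0u_k+\sum_{j\le i}v_j,\qquad v_j=\tfrac12(P_j+P_{j+1})H\Delta_ju_k\ \ (j<i),\qquad v_i=\tfrac12P_iHP_iu_k .$$

The vector $\Delta_ju_k$ has sum zero. It is a combination of $\mathbb 1_{I_j}$ and $\mathbb 1_{A_j}$, with coefficients at most $1\wedge k2^{-j}$ in modulus. If $2^j<m$, it is annihilated by $P$, and hence $v_j=0$. We claim that otherwise

$$(2.9)\qquad |v_j|_1\le(1\wedge k2^{-j})\,D_j .$$

Suppose $2^j\ge M$, and let $I$ be $I_j$ or $A_j$. Then $I$ is a union of large cells, so $a_x$ has mass $\ell_I(x)$ on $I$ and mass $\ell_{I^c}(x)$ elsewhere. Thus $H\mathbb 1_I=\sum_x\tau_x\ell_I(x)a_x-\nu\mathbb 1_I$. Considering $I$ and $I^c$ separately gives $|P_jH\mathbb 1_I|_1\le D(I)$. This proves (2.9), also for $j=i$, since $P_iu_k=k2^{-i}\mathbb 1_{I_i}$.

If $m\le2^j<M$, then $\Delta_ju_k$ is supported in one large cell, and so is orthogonal to $a_x$ for thick $x$. The same argument, applied to the thin sites, proves (2.9).

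Since $v_j=P_jv_j$, for $j'\le j$ we have

$$|\langle v_{j'},v_j\rangle|\le|v_{j'}|_1|v_j|_\infty\le2^{-(j-j')/2}\big(2^{-j'/2}|v_{j'}|_1\big)\big(2^{-j/2}|v_j|_1\big).$$

Summing, we obtain $|V^*u_k|_2^2\le C(\Psi_k+1)$, where $C$ depends on $\Gamma_0$ but not on $N$ or $k$.

*Step 4: conclusion.* Apply Lemma 2.4 with

$$\mathcal N(y)=\max_{1\le k<N}\frac{|\langle u_k,y\rangle|}{\sqrt{m(k)\log(k+1)}} .$$

Given $V$, the variable $\langle u_k,VZ\rangle$ is centred Gaussian with variance $|V^*u_k|_2^2$. A union bound and (2.3) show that $\mathbb E\,\mathcal N(VZ)$ is bounded uniformly in $N$.

Extend the resulting couplings to the infinite sequences. Their marginals are fixed, so they have a weak limit point. By Fatou's lemma, under this limit the partial sums of $X-\sqrt\nu Z'$ are a.s. $\mathcal O(\sqrt{m(k)\log k})$. Take the coordinates of $Z'$ as the increments of $B$, and glue this coupling to $\zeta$. Proposition 2.1 is proved.

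## 2.3. Proof of Proposition 2.2: Intersections of the walk

We need two lemmas. The second is a version of Khas'minskii's lemma for a growing potential.

**Lemma 2.5.** $\ \sup_{y\in\mathbb Z^d}\sum_{t\le e^{7L}}(1+|S_t-y|)^{-2}\prec L$.

*Proof.* Let $f(x)=(a+|x|^2)^{-1/4}$. Its Laplacian is at most $-\frac14(a+|x|^2)^{-5/4}$, and its fourth derivatives are $\mathcal O((a+|x|^2)^{-9/4})$. For a large fixed $a$, Taylor's formula therefore shows that

$$f(S_n-y)\exp\Big(c\sum_{t<n}\frac1{a+|S_t-y|^2}\Big)$$

is a supermartingale. For $|y|_\infty\le n$, the exponential consequently has mean at most $C\sqrt n$. The supremum over $y$ is attained among these points, and a union bound concludes. $\square$

**Lemma 2.6.** *Let $f_t\ge0$ be finitely supported functions on $\mathbb Z^d$, adapted to the walk, non-decreasing in $t$, and eventually equal to $f_\infty$. Put $f_{-1}=0$ and*

$$\Lambda=\sum_tf_t(S_t),\qquad \Theta=\sum_tG*(f_t-f_{t-1})(S_t).$$

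*If $|G*f_\infty|_\infty\prec U$, then $(\Lambda-2\Theta)_+\prec LU$.*

*Proof.* Let $U'=CU$, and freeze $f_t$ just before $|G*f_t|_\infty$ would exceed $U'$. Then $z_t=1+G*f_t/U'$ takes values in $[1,2]$, and

$$\mathbb E[z_t(S_{t+1})\mid S_0,\dots,S_t]=z_t(S_t)-f_t(S_t)/U'\le z_t(S_t)e^{-f_t(S_t)/(2U')} .$$

Also $z_{t+1}\le z_t\exp(G*(f_{t+1}-f_t)/U')$. Iteration and Fatou's lemma give $\mathbb E\exp((\Lambda-2\Theta)/(2U'))\le1$ for the frozen sequence. With $C$ large, freezing occurs with probability at most $e^{-sL}$. $\square$

*The term $F$.* Both choices of $\phi$ satisfy $\phi(0)=0$, $\phi(1)=1$ and

$$(2.10)\qquad |\phi(a+b)-\phi(a)-\phi(b)|\le2(a\wedge\bar h)\,b .$$

For a dyadic interval $Q$ of length $n\ge2$, with halves $Q_1,Q_2$, put $\xi(Q)=F(Q)-F(Q_1)-F(Q_2)$. By (2.10), $|\xi(Q)|/2$ is dominated by the number $T$ of intersections of two independent $n$-step walks from $0$.

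We recall the classical moment bound for $T$. For an integer $p\le n$, let $\widehat G(x)=\sum_te^{-pt/n}\mathbb P(S_t=x)$. Ordering the visits gives

$$\mathbb E\prod_{i\le p}\ell_{[0,n]}(x_i)\le e^p\sum_\pi\prod_{i\le p}\widehat G(x_{\pi(i)}-x_{\pi(i-1)}),$$

where $\pi$ runs over permutations and $x_{\pi(0)}=0$. Squaring and summing over the $x_i$ yields

$$\|T\|_p\le e^2p^2|\widehat G|_2^2=e^2p^2\sum_t(t+1)e^{-pt/n}\,\mathbb P(S_t=0).$$

For $p>n$ we use $T\le(n+1)^2$. Thus $\|T\|_p\le Cp^{3/2}n^{1/2}$ for $d\ge3$, and $\|T\|_p\le Cp^2\log n$ for $d\ge4$.

Now $F(I)=|I|+\sum_{Q\subset I}\xi(Q)$ for dyadic $I$, and the $\xi(Q)$ of a given length are independent. Applying (2.7) to each length, we get for $|I|=n$

$$(2.11)\qquad \|F(I)-\mathbb EF(I)\|_p\le\begin{cases}C\sqrt n\,(\sqrt p\,\log 2n+p^{3/2}),&d\ge3,\\ C(\sqrt{pn}+p^2\log^22n),&d\ge4.\end{cases}$$

The variables $\chi_I=(F(I)-\mathbb EF(I))^2/|I|$, $I\in\mathcal L$, are independent. By (2.11), $\|\chi_I\|_s\le as$ for $1\le s\le L$. Here $a=CL^2$ in general, and $a=C$ in case (i) with $d\ge4$. The multinomial formula gives

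$$\mathbb E\Big(\sum_I\chi_I\Big)^L\le\sum_{\sum s_I=L}L!\prod_I\frac{(as_I)^{s_I}}{s_I!}\le2^{L+|\mathcal L|}\,L!\,(ea)^L .$$

Hence $\sum_I\chi_I\prec aL$.

*The term $J$.* Extend the walk to negative times, which only increases $J$. By time reversal it suffices to treat the part $J^+(I)$ that counts visits after $I$. For a unit vector $\lambda$, take

$$f_t=\sum_{I\in\mathcal L:\ \max I<t}|\lambda_I|\,|I|^{-1/2}\ell_I .$$

By Cauchy–Schwarz, the bound $G(x)\le C(1+|x|)^{2-d}$, and Lemma 2.5,

$$|G*f_\infty|_\infty\le\sup_y\Big(\sum_{I\in\mathcal L}\sum_{t\in I}G(y-S_t)^2\Big)^{1/2}\prec\sqrt L .$$

Moreover $\Theta\le|\mathcal L|\,|G*f_\infty|_\infty$. Lemma 2.6 gives

$$\sum_I|\lambda_I||I|^{-1/2}J^+(I)\prec L^{3/2}.$$

With (2.8), this completes the proof of (2.5). Applied to one arbitrary interval, the same argument proves the first assertion.

Nothing more is needed for $d=3$, so let $d\ge4$. Then Lemma 2.5 gives $|G*\ell_I|_\infty\prec L$, and Lemma 2.6 gives $J(I)\prec L^2$. This settles case (i).

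*Case* (ii), $d\ge4$. Let $|I|=n$. Cut $I$ into dyadic blocks $Q$ of a common length $n_0\asymp\sqrt{n/L}$. Let $f_t$ be the minimum of $h$ and the local time of the blocks that end before $t$. Since $f_\infty\le h$ is supported on at most $n$ sites,

$$|G*f_\infty|_\infty\prec U\overset{\rm def}=\min(L,\ hn^{2/d}).$$

Further, $\Theta\le\sum_Q\theta_Q$, where $\theta_Q=\sum_{t\in Q}G(S_{\max Q+1}-S_t)$. These variables are independent, are bounded by $Cn_0$, and have mean at most $C\log2n_0$. Bernstein's inequality gives $\Theta\prec\sqrt{Ln}\log L$, and therefore

$$\Lambda\prec\sqrt{Ln}\log L+LU .$$

We have $J^+(I)\le\Lambda$. By (2.10), $|F(I)-\sum_QF(Q)|\le2\Lambda$. By the Markov property, $\mathbb E\Lambda\le\sum_Q\mathbb E\theta_Q\le C\sqrt{Ln}\log L$.

The $F(Q)$ are independent and bounded by $hn_0$. By (2.11) they have variance $\mathcal O(n_0)$. Another application of Bernstein's inequality thus yields

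$$W(I)\prec h\sqrt{Ln}+LU .$$

The ladder has $\mathcal O(\log L)$ members, so the first term contributes $\mathcal O(h^2L\log L)=o(\rho)$ to (2.5). For $d=4$, the second contributes at most $\sum_IL^4/|I|\le C\rho$. For $d\ge5$, it contributes at most

$$\sum_Ih^2L^2|I|^{4/d-1}\le Ch^2L^{1+16/d^2}\le C\rho .$$

Proposition 2.2 is proved.

## 2.4. Proof of Proposition 2.3: Frequently visited sites

Translate space by the position at the left endpoint of $I$. Then $S(I)$ lies in the box $\mathcal B=[-|I|,|I|]^d$, and $\ell$ is dominated by $\ell^1+\ell^2$, the sum of the total local times of two walks from $0$. Since

$$\ell\,\mathbb 1_{\{\ell>h\}}\le2(\ell^1-h/4)_++2(\ell^2-h/4)_+,$$

it suffices to show $\mathbb Ee^{c\Phi(\ell^1)}\le C$, where $\Phi(y)=|(y-h/4)_+\mathbb 1_{\mathcal B}|_q$.

The function $\Phi$ is convex and increasing. By Jensen's inequality we may replace $\ell^1$ by the local time $\hat\ell$ of the walk with mean-one exponential holding times. Let $\varphi$ be an independent centred Gaussian field with covariance $G$. Eisenbaum's isomorphism [17, Theorem 8.1.1] states that, for bounded measurable $f$,

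$$\mathbb Ef\big(\hat\ell+\tfrac12(\varphi+1)^2\big)=\mathbb E\big[(1+\varphi_0)f\big(\tfrac12(\varphi+1)^2\big)\big].$$

For $h\ge8$ we have

$$\Phi\big(\tfrac12(\varphi+1)^2\big)\le2T^2,\qquad T\overset{\rm def}=\big|(|\varphi|-\sqrt h/4)_+\mathbb 1_{\mathcal B}\big|_{2q} .$$

Now $\mathbb ET^{2q}\le C|\mathcal B|e^{-ch}\to0$. The discrete Sobolev inequality $|g|_{2q}\le C|\nabla g|_2$ shows that $T$ is Lipschitz for the Cameron–Martin norm of $\varphi$, with a constant depending only on $d$. Gaussian concentration gives $\mathbb Ee^{cT^2}\le C$.

Apply the isomorphism to truncations of $e^{c\Phi}$, with $c$ small. Monotonicity of $\Phi$ and Cauchy–Schwarz complete the proof.

## 2.5. END OF THE PROOF OF THEOREM 1.1

As in Skorokhod's embedding, the law of $\sigma_0$ is a mixture of centred laws on pairs $\{-u,v\}$. Apart from a possible atom at $(0,0)$, the mixing measure is proportional to $(u+v)\mathbb P(-\sigma_0\in du)\mathbb P(\sigma_0\in dv)$ on $(0,\infty)^2$. Call $(u,v)$ the *label* of the site, and put $b=\max(1,u,v)$. For $y\ge1$,

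$$(2.12)\qquad \mathbb P(b>y)\le C\,\mathbb E(|\sigma_0|;|\sigma_0|>y),\qquad \mathbb E(\sigma_0^2;b>y)\le C\,\mathbb E(\sigma_0^2;|\sigma_0|>y).$$

In particular $\mathbb Ee^{cb^\alpha}<\infty$ for some $c>0$.

Let $\omega$ consist of $S$ and the labels of the non-single sites. We construct couplings conditionally on $\omega$. They can be chosen measurably in $\omega$ by von Neumann's selection theorem, and $B$ is then independent of $\omega$.

By Komlós, Major and Tusnády [13], centred i.i.d. variables $\xi_i$ with $\mathbb E\exp(|\xi_1|^\beta)<\infty$, $0<\beta<1$, can be coupled with i.i.d. Gaussians of the same variance so that the partial sums differ by $\mathcal O((\log n)^{1/\beta})$ a.s. Apply this to the single sites in the order of their visits, with $\beta=\alpha/(1+\alpha)$.

We may thus replace $\sigma$ by a scenery $\zeta$ which is standard Gaussian at single sites and equals $\sigma$ elsewhere. At single sites put $b_x=1$.

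Let $\kappa=10+4/\alpha$. In the epoch $[2^L,2^{L+1})$, call $x$ thick if $\max(\ell(x),b_x)>h$. Let $m$ and $M$ be the least powers of two with

$$m\ge A L^{1+2/\alpha},\qquad M\ge L^\kappa,$$

where the constant $A\ge1$ is chosen below. In the finitely many initial epochs where this is not admissible, take $m=M=1$ and all sites thin.

*Step 1: the conditions on cells.* Since $\mathbb E\exp(cb^\alpha\mathbb 1_{\{b>h\}})\le1+Ce^{-ch^\alpha}$ for small $c$,

$$(2.13)\qquad \sum_{x\in S(I'')}b_x^\alpha\mathbb 1_{\{b_x>h\}}\prec L .$$

With Proposition 2.3, this shows that the number of thick sites in $S(I'')$ is $\prec L^3$. Each has $b_x^2\ell(x)^2\prec L^{2+2/\alpha}$. Hence the second term of (2.2) is $\prec L^{-1}$.

Take $\bar h=h$ and $\phi(a)=a(a\wedge h)$. Let $I$ be dyadic with $m\le|I|\le M$. Given $S$, Hoeffding's inequality applies to sums of at most $|I|$ independent terms bounded by $h^4$. It gives

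$$(2.14)\qquad\begin{aligned}\sum_{x\ \rm thin}b_x^2\ell_I(x)^2&\le CF(I)+\mathcal O_\prec\big(h^4\sqrt{L|I|}\big),\\ \sum_{x\ \rm thin}b_x^2\ell_I(x)\ell_{I^c}(x)&\le CJ(I)+\mathcal O_\prec\big(h^4\sqrt{L|I|}\big).\end{aligned}$$

Note that $h^8L\log L=o(\rho)$. By (2.6) and Proposition 2.2(ii), the first term of (2.2) is at most $C+\mathcal O_\prec(\sqrt{\rho/m})$. The other choice of $\phi$ shows that the proportion of visits to single sites in $I'$ is at least $\gamma^2-\mathcal O_\prec(\sqrt{\rho/m})$.

The constants do not depend on $A$, and $\rho/m\le1/A$. Fix $A$ large. By Borel–Cantelli, the conditions on cells in Proposition 2.1 hold a.s. with a deterministic $\delta$.

*Step 2: condition* (2.3). Given $S$, the pairs $(b_x,\tau_x)$ are independent and $\mathbb E(\tau_x\mid S)=1$. Since $D(I)$ and $D^\circ(I)$ are at most $\nu|I|+\sum_{t\in I}|\tau(S_t)|\ell(S_t)$, we have $\mathbb ED_j^2\le C4^j$. Thus $\mathbb E\Psi_k\le Ck$, and the terms with $2^j>k^6$ have total mean $\mathcal O(k^{-4})$.

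Let $\Psi_k'$ be the sum of the remaining terms. It suffices to prove

$$(2.15)\qquad \Psi'_k\prec\rho .$$

Indeed, then $\mathbb P(\Psi_k'>Cm)\le k^{-5}$ for large $k$, and Cauchy–Schwarz gives

$$\mathbb E\sup_k(\Psi_k/m)^{1/2}\le C+C\sum_kk^{-2}.$$

So (2.3) holds conditionally on almost every $\omega$.

Expanding the square shows that $D$ and $D^\circ$ are subadditive over disjoint unions. Also $I_j=I_i\cup A_i\cup\dots\cup A_{j-1}$ for $i\le j$. Young's convolution inequality therefore gives

$$\Psi'_k\le C\sum_{I\in\mathcal L^\circ}\frac{D^\circ(I)^2}{|I|}+C\sum_{I\in\mathcal L}\frac{D(I)^2}{|I|},$$

with the ladders $\mathcal L^\circ=\{I'\}\cup\{A_j:m\le2^j<M\}$ and $\mathcal L=\{I''\}\cup\{A_j:M\le2^j\le k^6\}$.

Let $I\in\mathcal L^\circ$, and take $\bar h$ and $\phi$ as in (2.14). Since $\mathbb E(\tau_x\mathbb 1_{\{b_x\le h\}}\mid S)=1+\mathcal O(e^{-ch^\alpha})$, Hoeffding's inequality gives

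$$\sum_{x\ \rm thin}\tau_x\ell_I(x)^2=\sum_{x:\,\ell(x)\le h}\ell_I(x)^2+\mathcal O_\prec\big(h^4\sqrt{L|I|}\big).$$

By Proposition 2.3, the sum on the right differs from $F(I)$ by at most

$$h\sum_{x\in S(I),\,\ell(x)>h}\ell(x)\prec h^{2-q}L^q\le\rho .$$

Together with (2.6) and (2.14), this yields

$$D^\circ(I)\le CW(I)+\mathcal O_\prec\big(\rho+h^4\sqrt{L|I|}\big).$$

By Proposition 2.2(ii), the sum over $\mathcal L^\circ$ is $\prec\rho$.

For $I\in\mathcal L$, take $\bar h=\infty$ and $\phi(a)=a^2$. If $\tau_x$ and $|\tau_x|$ are replaced by their means given $S$, then $D(I)$ becomes at most $CW(I)+C|I|^{1/2}$. This part is handled by Proposition 2.2(i).

The replacement produces two errors, each of the form $\sum_x\xi_xy_{x,I}$. Here $y_{x,I}$ is determined by $S$ and $0\le y_{x,I}\le\ell_I(x)\ell(x)$. Given $S$, the $\xi_x$ are independent and centred, with $\|\xi_x\|_p\le Cp^{2/\alpha}$.

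For a unit vector $\lambda$, put $y_x=\sum_I\lambda_I|I|^{-1/2}y_{x,I}$. Then $|y|_\infty\prec L^2M^{-1/2}$. By Cauchy–Schwarz,

$$|y|_2^2\le\sum_x\ell(x)^3\sum_I\lambda_I^2\frac{\ell_I(x)}{|I|}\le\max_{I\in\mathcal L}\frac1{|I|}\sum_{t\in I}\ell(S_t)^3\prec h^3+\frac{L^4}M .$$

For the last bound, cut $I$ into intervals of length $M$ and use Proposition 2.3.

Now (2.7), with $\beta=1+2/\alpha$, gives $\sum_x\xi_xy_x\prec h^{3/2}\sqrt L$. By (2.8), the errors contribute $\prec h^3L\le\rho$. This proves (2.15).

*Step 3: the thick sites.* We now have (2.4), and its remainder is $\mathcal O(L^{1+1/\alpha})$. It remains to show that

$$\sum_{x\ \rm thick}\zeta_xw_x\prec L^{1+1/\alpha}.$$

By (2.13), the sites with $\ell(x)\le h<b_x$ contribute $\prec hL^{\max(1,1/\alpha)}$, which is small enough.

For the sites with $\ell(x)>h$, condition on $S$ only. Their values are i.i.d. copies of $\sigma_0$. By Proposition 2.3, their weights satisfy $|w|_q\prec L$. Let $\mathcal T$ consist of the $L$ sites among them with the largest $|w_x|$, or of all of them if there are fewer. The exponent conjugate to $q$ is $d/2\ge\alpha$, so

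$$\sum_{x\in\mathcal T}|\sigma_xw_x|\le|w|_q\Big(\sum_{x\in\mathcal T}|\sigma_x|^\alpha\Big)^{1/\alpha}\prec L^{1+1/\alpha}.$$

The other weights form a vector $\bar w$ with $|\bar w|_\infty\le L^{-1/q}|w|_q\prec L^{2/d}$. Moreover $|\bar w|_2^2\prec\rho$. For $d\ge4$ this follows from $|\bar w|_2^2\le|\bar w|_\infty^{2-q}|w|_q^q$. For $d=3$ it follows from $w_x^2\le\ell(x)^3$ and Proposition 2.3. By (2.7),

$$\sum_x\sigma_x\bar w_x\prec\sqrt{L\rho}+L^{\max(1,1/\alpha)+2/d}\le2L^{1+1/\alpha}.$$

Borel–Cantelli completes the proof of Theorem 1.1.

# 3. Proof of Theorem 1.2

## 3.1. OUTLINE

In the manner of Bártfai and Erdős–Rényi, we look for a short increment of $K$ which Brownian motion cannot match. The strategies that produce it are familiar from the deviation theory of $K$; see [1], [2] and [10].

**Lemma 3.1.** *Let $m=m_n\le(\log n)^C$ be positive integers, and let $y=y_n\ge6\sqrt{\nu m\log n}$. Suppose that $\mathbb P(|K(m)|\ge y)\ge n^{-1/20}$ for large $n$. Then, in every coupling, almost surely $R(n)\ge y/4$ for all large $n$.*

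*Proof.* Place $\lfloor n^{1/10}\rfloor$ windows of length $m$ in $[0,n)$, at mutual distances at least $n^{9/10}/2$. The probability that the walk visits a common site during two different windows is at most $Cn^{1/5}m^2n^{-27/20}$, which is summable.

Off this event, the increments of $K$ over the windows have the same law, given $S$, as if each window had its own independent scenery. With independent sceneries, the increments are i.i.d. copies of $K(m)$. The probability that all of them are smaller than $y$ in modulus is then at most $\exp(-n^{1/20}/2)$.

Hence, for all large $n$, some window carries an increment of modulus at least $y$. For all large $n$, the increments of $\sqrt\nu B$ over all the windows are at most $3\sqrt{\nu m\log n}\le y/2$ in modulus. Both statements involve only the marginal laws. $\square$

## 3.2. PRODUCING A LARGE INCREMENT

For deterministic weights $w$, the Marcinkiewicz–Zygmund and Jensen inequalities give $\mathbb E|\sum w_x\sigma_x|\ge c|w|_2$. The sum is centred with variance $|w|_2^2$. Applying the Paley–Zygmund inequality to its positive part, we get

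$$(3.1)\qquad \mathbb P\Big(\sum_xw_x\sigma_x\ge c|w|_2\Big)\ge c .$$

Let $g=\lfloor\varepsilon\log n\rfloor$, let $z$ be an integer with $z^d\ge g$, and put $m=gz^2$. With probability at least $e^{-Cg}$, the walk stays in $[-z,z]^d$ for $m$ steps.

Split this box into $g$ groups of at most $Cz^d/g$ sites. Given the walk, apply (3.1) independently in each group, with weights $\ell_{[0,m)}$. In each group $|w|_2\ge c(g/z^d)^{1/2}|w|_1$, and the total weight is $m$. Therefore

$$\mathbb P(K(m)\ge y)\ge e^{-Cg},\qquad y=cg^{3/2}z^{2-d/2}.$$

The constants do not depend on $z$. Fix $\varepsilon$ so small that $e^{-Cg}\ge n^{-1/20}$. Note that

$$\frac y{\sqrt{m\log n}}=\frac{c\,g\,z^{1-d/2}}{\sqrt{\log n}} .$$

For $d\ge4$, take $z=\lceil g^{1/d}\rceil$. The ratio tends to infinity, and $y\asymp(\log n)^{1+2/d}$.

For $d=3$, take $z=\lfloor\varepsilon'\log n\rfloor$. The ratio tends to $c\varepsilon/\sqrt{\varepsilon'}$, which exceeds $6\sqrt\nu$ for small $\varepsilon'$, and $y\asymp(\log n)^2$.

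Lemma 3.1 now gives the first assertion.

For the second, let the walk oscillate between two neighbouring sites for $m=g$ steps. Require both scenery values to have the same sign and modulus at least $g^{1/\alpha}$. This has probability at least $e^{-Cg}$ and forces $|K(m)|\ge g^{1+1/\alpha}$. Lemma 3.1 applies again for small $\varepsilon$.

# 4. Proof of Theorem 1.3

## 4.1. NECESSITY

If $R(n)=o(n^{1/r})$, then $\sigma(S_n)=o(n^{1/r})$. The values at successively discovered sites are i.i.d. By the strong law for the range, the $i$-th site is discovered at time $(1+o(1))i/\gamma$. The second Borel–Cantelli lemma gives $\mathbb E|\sigma_0|^r<\infty$.

## 4.2. SUFFICIENCY: REMOVING THE LARGE VALUES

Assume $\mathbb E|\sigma_0|^r<\infty$. Put $\eta=0$ if $r<4$, and $\eta=(r-3)/(2r)$ if $r\ge4$. Let $\theta=\eta/(r-2)$. Then

$$(4.1)\qquad 0<\tfrac12-\eta<\tfrac2r,\qquad 4\theta<\tfrac2r .$$

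Let $t_x$ be one plus the time of the first visit to $x$. Give each visited site a label as in Subsection 2.5, and an independent coin with success probability $t_x^{-\eta}$. Put $x$ in $\mathcal G$ if it is single, if $b_x>t_x^\theta$, or if its coin succeeds. For $r<4$, the set $\mathcal G$ contains all visited sites. For non-single $x$, (2.12) gives

$$(4.2)\qquad \mathbb E(\sigma_x^2\mathbb 1_{\{x\in\mathcal G\}}\mid S)\le Ct_x^{-\eta}.$$

Let $\omega$ consist of $S$, the set $\mathcal G$, and the labels outside $\mathcal G$. Given $\omega$, the $\sigma_x$ are independent and centred. On $\mathcal G$, their variances are bounded by a constant, by (4.2) and the choice of the coins. At single sites the variance is $1$.

We use the following form of Sakhanenko's theorem. Let $X_i$ be independent and centred, let $0<H_i\uparrow\infty$ and $s>2$, and suppose that

$$(4.3)\qquad \sum_i\mathbb E\min\big(|X_i/H_i|^2,|X_i/H_i|^s\big)<\infty .$$

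Then there is a coupling with independent centred Gaussians of the same variances, under which the $n$-th partial sums differ by $o(H_n)$ a.s.

Under the condition $\sum\mathbb E|X_i/H_i|^s<\infty$, this is [19, Theorem 1.3]. To pass to (4.3), truncate $X_i$ at $H_i$ and centre. The discarded parts have variances $v_i$ with $\sum v_i/H_i^2<\infty$. So do the corrections needed to restore the Gaussian standard deviations. Kolmogorov's strong law disposes of both.

Apply this, given $\omega$, to the variables $\sigma_x\ell(x)$, $x\in\mathcal G$, ordered by $t_x$. Take $H_x=t_x^{1/r}$ and $s=r+1$. The variables $|\sigma(S_t)|\ell(S_t)$ are stochastically dominated by one variable with a finite $r$-th moment, and

$$\sum_{t\ge1}\min(y^2t^{-2/r},\,y^{r+1}t^{-1-1/r})\le Cy^r .$$

So (4.3) holds for almost every $\omega$, and also $\sigma_x\ell(x)=o(t_x^{1/r})$ a.s. We obtain variables $\zeta_x$, $x\in\mathcal G$, which are independent and Gaussian given $\omega$, with

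$$\sum_{x\in\mathcal G,\ t_x\le k}(\sigma_x-\zeta_x)\ell(x)=o(k^{1/r}),\qquad\text{a.s.}$$

We want to replace $\ell$ by $\ell_{[0,k)}$ here. Consider

$$\Xi_k=\sum_{t_x\le k}\sigma_x\mathbb 1_{\{x\in\mathcal G\}}\,\ell_{[k,\infty)}(x).$$

Given $S$, its terms are independent and centred, and single sites do not contribute. The largest term is $o(k^{1/r})$ a.s.

Take $L=\lceil\log k\rceil$ and $\bar h=\infty$. By Proposition 2.2, the sites with $2^{i-1}<t_x\le2^i\wedge k$ have total weight at most $J([0,2^i\wedge k))\prec L^{3/2}2^{i/2}$. Each weight is $\prec L$. By (4.2) and (4.1), almost surely,

$$\operatorname{Var}(\Xi_k\mid S)=\mathcal O(k^{1/2-\eta}\log^3k)=\mathcal O(k^{2/r-c}).$$

The Fuk–Nagaev inequality [9] states that, for independent centred $X_i$ with total variance $v$,

$$\mathbb P\Big(\Big|\sum_iX_i\Big|\ge y,\ \max_i|X_i|\le y/s\Big)\le2(esv/y^2)^s .$$

With $y=\varepsilon k^{1/r}$ and $s$ large, it yields $\Xi_k=o(k^{1/r})$ a.s. The same argument applies with $\zeta$ in place of $\sigma$. Setting $\zeta_x=\sigma_x$ outside $\mathcal G$, we conclude that

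$$(4.4)\qquad K(k)=\sum_{t<k}\zeta(S_t)+o(k^{1/r}),\qquad\text{a.s.}$$

## 4.3. SUFFICIENCY: THE COUPLING

Choose $\beta$ with $4\theta<\beta<2/r$. We apply Proposition 2.1 given $\omega$, with all sites thin and $m(k)=M(k)\asymp k^\beta$. On $\mathcal G$, redefine $b_x$ to be a constant, at least $1$, that bounds the standard deviations.

Given $S$, the $b_x$ are independent, $b_x\le Ct_x^\theta$, and $\mathbb E(b_x^2\mid S)\le C$. For $r\ge4$, the last bound follows from (2.12). For $r<4$ it is trivial.

Let $I\subset[0,n]$ be dyadic, and put $L=\lceil\log n\rceil$. Hoeffding's inequality, (2.5) and (2.6) give

$$\sum_xb_x^2\ell_I(x)\ell(x)\le C|I|+\mathcal O_\prec\big(L^3n^{2\theta}|I|^{1/2}\big).$$

By (2.5) and (2.6), $I$ also contains at least $\gamma^2|I|-\mathcal O_\prec(L^{3/2}|I|^{1/2})$ visits to single sites. Since $\beta>4\theta$, the conditions on cells hold a.s. with a deterministic $\delta$.

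Given $S$, the $\tau_x$ are independent, have mean $1$, and satisfy $|\tau_x|\le Ct_x^{2\theta}$. The same inequalities therefore give

$$D(I)\prec L^3n^{2\theta}|I|^{1/2}.$$

Because $D(I)\le Cn^{2\theta}\sum_{t\in I}\ell(S_t)$, this bound also holds in $L^p$ for every fixed $p$. Taking $n=k+2^{j+1}$ in the $j$-th term of $\Psi_k$, we find

$$\|\Psi_k\|_p\le C_p\,k^{4\theta}\log^7(k+1).$$

Thus $\sum_k\mathbb E(\Psi_k/m(k))^p<\infty$ for large $p$, and (2.3) holds for almost every $\omega$.

Proposition 2.1 now couples $\sum_{t<k}\zeta(S_t)$ with $\sqrt\nu B(k)$, with error $\mathcal O(\sqrt{k^\beta\log k})=o(k^{1/r})$. Together with (4.4), this proves Theorem 1.3.

# References

[1] Asselah, A.: Large deviations estimates for self-intersection local times for simple random walk in $\mathbb Z^3$. *Probab. Theory Related Fields* 141 (2008) 19–45.

[2] Asselah, A. and Castell, F.: Random walk in random scenery and self-intersection local times in dimensions $d\ge5$. *Probab. Theory Related Fields* 138 (2007) 1–32.

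[3] Berkes, I., Liu, W. and Wu, W.B.: Komlós–Major–Tusnády approximation under dependence. *Ann. Probab.* 42 (2014) 794–817.

[4] Castell, F.: Large deviations for intersection local times in critical dimension. *Ann. Probab.* 38 (2010) 927–953.

[5] Chatterjee, S.: A new approach to strong embeddings. *Probab. Theory Related Fields* 152 (2012) 231–264.

[6] Chen, X.: *Random Walk Intersections: Large Deviations and Related Topics.* Amer. Math. Soc., Providence, 2010.

[7] Csáki, E., König, W. and Shi, Z.: An embedding for the Kesten–Spitzer random walk in random scenery. *Stoch. Proc. Appl.* 82 (1999) 283–292.

[8] Csáki, E., Révész, P. and Shi, Z.: A strong invariance principle for two-dimensional random walk in random scenery. *Stoch. Proc. Appl.* 92 (2001) 181–200.

[9] Fuk, D.Kh. and Nagaev, S.V.: Probability inequalities for sums of independent random variables. *Theory Probab. Appl.* 16 (1971) 643–660.

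[10] Gantert, N., König, W. and Shi, Z.: Annealed deviations of random walk in random scenery. *Ann. Inst. H. Poincaré Probab. Statist.* 43 (2007) 47–76.

[11] Kesten, H. and Spitzer, F.: A limit theorem related to a new class of self similar processes. *Z. Wahrsch. Verw. Gebiete* 50 (1979) 5–25.

[12] Khoshnevisan, D. and Lewis, T.M.: A law of the iterated logarithm for stable processes in random scenery. *Stoch. Proc. Appl.* 74 (1998) 89–121.

[13] Komlós, J., Major, P. and Tusnády, G.: An approximation of partial sums of independent RV's, and the sample DF. I, II. *Z. Wahrsch. Verw. Gebiete* 32 (1975) 111–131; 34 (1976) 33–58.

[14] Kuchibhotla, A.K. and Chakrabortty, A.: Moving beyond sub-Gaussianity in high-dimensional statistics: applications in covariance estimation and linear regression. *Inf. Inference* 11 (2022) 1389–1456.

[15] Ledoux, M., Nourdin, I. and Peccati, G.: Stein's method, logarithmic Sobolev and transport inequalities. *Geom. Funct. Anal.* 25 (2015) 256–306.

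[16] Li, X. and Wu, W.B.: Sharp dependence conditions for Komlós–Major–Tusnády approximation of stationary processes. arXiv:2612.25775 (2026).

[17] Marcus, M.B. and Rosen, J.: *Markov Processes, Gaussian Processes, and Local Times.* Cambridge University Press, Cambridge, 2006.

[18] Révész, P. and Shi, Z.: Strong approximation of spatial random walk in random scenery. *Stoch. Proc. Appl.* 88 (2000) 329–345.

[19] Shao, Q.-M.: Strong approximation theorems for independent random variables and their applications. *J. Multivariate Anal.* 52 (1995) 107–130.
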